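\documentclass[11pt]{article}

\usepackage{fullpage,times}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Online Packing with Free Disposal:\\ The Price of Indivisibility Is Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical algorithms for Display Ads and AdWords reach the competitive ratio
$1-1/e$ only in the limit of infinitesimal impressions. If one impression can use
an $\eps$ fraction of a contract or budget, they guarantee $1-1/e-\Theta(\eps)$,
and no deterministic algorithm does better. We show that randomization removes the
entire first-order loss. For online packing with free disposal, which contains
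both problems, we prove that the optimal randomized competitive ratio is
$1-1/e-\Theta(\eps^2)$. In particular, Display Ads with contracts of at least $B$
impressions admits the ratio $1-1/e-O(1/B^2)$ for arbitrary weights and arrival
order. For AdWords measured against its linear program, the optimal ratio is
$1-1/e-\Theta(\eps^2)$. The algorithm combines an online rounding scheme whose
errors do not accumulate over time with dual prices that anticipate those errors.
\end{abstract}

\section{Introduction}

The theory of online ad allocation is most complete for divisible goods. When
impressions can be split among advertisers, primal-dual algorithms achieve the
optimal worst-case ratio $1-1/e$ for budgeted allocation~\cite{MSVV,BJN}, for
display advertising with free disposal~\cite{FKMMP}, and for the allocation of
whole pages~\cite{DHKMY}. Actual impressions are indivisible, and the usual remedy
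is to assume that they are small. How much does their size cost? In the
random-order model, Devanur and Hayes~\cite{DH} and Feldman, Henzinger, Korula,
Mirrokni and Stein~\cite{FHKMS} began the study of this question, and Kesselheim
et al.~\cite{KRTV} found the optimal rate. In this paper we find the optimal rate
in the worst-case model.

We use the packing framework of~\cite{FHKMS}, with free disposal added. There is a
set $J$ of \emph{resources}, each with capacity normalized to $1$. \emph{Agents}
$i=1,\dots,n$ arrive online, and agent $i$ reveals a finite set $O_i$ of
\emph{options}, of which the algorithm must choose one at once. Option $o$ places
a \emph{load} $a_{ioj}\ge0$ on resource $j$ and pays a \emph{rate} $r_{ioj}\ge0$
per unit of that load. Its full value is $w_{io}=\sum_j r_{ioj}a_{ioj}$. A
resource may be overloaded, in which case it is paid only for its most valuable
unit of load. Thus, if $Y_j(r)$ is the total load placed on $j$ at rates at least
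$r$, the allocation has value
\[
   \sum_{j\in J}\int_0^\infty \min\{1,Y_j(r)\}\,dr .
\]
Extra load never lowers this value. We may therefore assume that $O_i$ is closed
under deleting resources from an option; in particular, it contains the empty
option. An instance is \emph{$\eps$-small} if $\sum_j a_{ioj}\le\eps$ for every
option. The algorithm knows $\eps$, and the instance is fixed independently of its
random choices.

Let $\opt$ be the value of the best offline allocation, and let $\lp\ge\opt$ be
the value of the packing linear program in Section~\ref{sec:alg}. Even for
unweighted matching with capacities $B=1/\eps$, no deterministic algorithm has a
ratio above
\begin{equation}\label{eq:det}
   1-(1+1/B)^{-B}=1-1/e-\Theta(\eps),
\end{equation}
as shown by Kalyanasundaram and Pruhs~\cite{KP}. To our knowledge, no randomized
algorithm with a loss of smaller order was known for either Display Ads or
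AdWords. Our main result gives one for all packing problems with free disposal.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $\eps\in(0,1]$, some
randomized online algorithm obtains expected value at least
$(1-1/e-C\eps^2)\,\lp$ on every $\eps$-small instance.
\end{theorem}

The exponent $2$ cannot be improved.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ such that, for every $\eps\in(0,1]$ and
every randomized online algorithm, there are
\begin{enumerate}
\item[(a)] an $\eps$-small AdWords instance on which its expected value is at most
$(1-1/e-c_0\eps^2)\,\lp$, and
\item[(b)] an $\eps$-small instance on which its expected value is at most
$(1-1/e-c_0\eps^2)\,\opt$.
\end{enumerate}
\end{theorem}

The optimal ratio for $\eps$-small instances is therefore
$1-1/e-\Theta(\eps^2)$, against either benchmark. This is an asymptotic result.
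The constant $C$ in our proof is very large, and we do not improve the known
ratios for unit capacities or unrestricted bids.

\subsection{Applications}

In the \emph{Display Ads} problem, advertiser $j$ pays for the $n(j)$ heaviest
impressions it receives. Giving it impression $i$, of weight $w_{ij}$, is an
option with load $1/n(j)$ and rate $n(j)w_{ij}$. If every $n(j)$ is at least $B$,
the exponential-average algorithm of Feldman et al.~\cite{FKMMP} achieves the
ratio~\eqref{eq:det}. Theorem~\ref{thm:main} gives $1-1/e-O(1/B^2)$.

\medskip
In the \emph{AdWords} problem, advertiser $j$ pays the sum of its winning bids up
to a budget $b(j)$. A bid $w_{ij}$ is an option with load $w_{ij}/b(j)$ and rate
$b(j)$. For bids of at most $\eps b(j)$, the analysis of Buchbinder, Jain and
Naor~\cite{BJN} gives $1-1/e-O(\eps)$ against $\lp$. Theorems~\ref{thm:main}
and~\ref{thm:lower}(a) show that the correct answer against this benchmark is
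$1-1/e-\Theta(\eps^2)$.

\medskip
Allowing both loads and rates to vary gives \emph{generalized assignment with
free disposal}~\cite{FKMMP}, with the item at the capacity boundary paid pro rata.
Allowing an option to use several resources gives \emph{whole-page
optimization}~\cite{DHKMY}. For pages with $k$ slots and contracts of at least $B$
impressions, we obtain $1-1/e-O(k^2/B^2)$.

\subsection{Outline of the Argument}

We compute a fractional allocation online and round it online. Suppose that
rounding changes the load of a resource by a mean-zero error of size $\Delta$.
Since $\min\{1,y\}$ has a corner at $y=1$, this can cost order $\Delta$ in value.
However, the fractional algorithm can set its prices as though the error were
already present. The corner of the value function then cancels the corner of the
price function, and the competitive ratio drops by only $O(\Delta^2)$.

Independent rounding has $\Delta\approx\sqrt\eps$, which merely recovers the
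classical bound. Using ideas from online discrepancy minimization, we obtain
$\Delta=O(\eps)$ on every interval of agents. This suffices for AdWords. With
varying rates, however, the relevant loads come from the subsequence of options
above a given rate, and a subsequence has larger errors. These errors are caused
by the low-rate options that interrupt it. A low-rate option is selected only
after paying the whole price of the resource, including the part of the price
that is due to higher rates. We show that this payment covers the additional
error.

\subsection{Other Related Work}

For unweighted and vertex-weighted matching, Ranking and its weighted version
achieve exactly $1-1/e$ at all capacities~\cite{KVV,AGKM}. For Display Ads with
unit capacities, Fahrbach et al.~\cite{FHTZ} first beat $1/2$, and Blanc and
Charikar~\cite{BC} reached $0.5368$. Huang, Patton, Yang and Zhao~\cite{HPYZ} and
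Farhadi and Hajiaghayi~\cite{FH} obtained $0.556$, and the latter authors have
also announced $0.6$. For AdWords with unrestricted bids, Huang, Zhang and
Zhang~\cite{HZZ} first beat $1/2$, and~\cite{HPYZ} achieves $0.530$. Panigrahi and
Zhang~\cite{PZ} recently showed that $1-1/e$ is unattainable for that problem,
using bids of at least half a budget. Our lower bounds adapt their potential
function to small loads.

Our rounding scheme uses known techniques. Online vector balancing against an
oblivious adversary was developed by Alweiss, Liu and Sawhney~\cite{ALS}, and
Kulkarni, Reis and Rothvoss~\cite{KRR} obtained prefix sums with constant
subgaussian norm. The use of a walk with a fixed stationary distribution is due to
Liu, Sah and Sawhney~\cite{LSS}, and the idea of coupling three such walks to
produce a sign is due to Aden-Ali~\cite{AA}. Lemma~\ref{lem:signs} is a version of
that construction for the Laplace distribution. Rounding one binary digit at a
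time is a standard device of discrepancy theory~\cite{LSV}.

The decomposition of dual prices by rate follows Devanur et al.~\cite{DHKMY}, and
prices adapted to a concave value function appear in Devanur and Jain~\cite{DJ}.
Our contribution on the algorithmic side is to fit the prices to the rounding
error, and to pay for interrupted subsequences without losing a logarithmic
factor.

\section{Online Rounding with Bounded Error}\label{sec:round}

In this section each agent $i$ of an $\eps$-small instance arrives with a
probability vector $(x_{io})_{o\in O_i}$ whose entries are multiples of $2^{-K}$.
These vectors do not depend on our random choices. We select one option online,
and $X_{io}$ indicates the selection. For a fixed resource $j$ and a set $S$ of
pairs $(i,o)$, define the fractional load and the error by
\[
  y(S)=\sum_{(i,o)\in S}a_{ioj}x_{io},\qquad
  \eta(S)=\sum_{(i,o)\in S}a_{ioj}(X_{io}-x_{io}).
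\]
We call $S$ an \emph{interval} if it consists of all options of a set of
consecutive agents.

\begin{theorem}\label{thm:round}
Let $c=4800$. There is an online rounding scheme such that, for every resource,
every fixed set $S$ and every $|\lambda|\le1/(c\eps)$, we have $\E\eta(S)=0$ and
\begin{align}
 \E e^{\lambda\eta(S)}&\le \exp\bigl(c\eps\lambda^2\,y(S)\bigr),\label{eq:any}\\
 \E e^{\lambda\eta(S)}&\le \exp\bigl(c\eps^2\lambda^2\bigr)
     \qquad\text{if $S$ is an interval.}\label{eq:int}
\end{align}
\end{theorem}

We first show how to choose between two alternatives.

\begin{lemma}\label{lem:signs}
Let $v_1,v_2,\ldots\in\mathbb R^d$ be a fixed sequence with $\|v_t\|_1\le3$,
revealed online. One can choose signs $\chi_t\in\{-1,1\}$ online so that every sum
$D=\sum_{t_1<t\le t_2}\chi_tv_t$ has mean zero and satisfies
\[
  \E e^{\langle\theta,D\rangle}\le\exp\bigl(1200\|\theta\|_2^2\bigr)
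  \qquad\text{whenever }\|\theta\|_\infty\le1/60 .
\]
\end{lemma}

\begin{proof}
Let $f$ be the density proportional to $\exp(-\|z\|_1/5)$. We maintain three
points $Z^1,Z^2,Z^3$, each initially drawn from $f$. On receiving $v$, point $Z^k$
moves to $Z^k\pm v$ with respective probabilities
\[
   p_k^\pm=\tfrac13\min\{1,f(Z^k\pm v)/f(Z^k)\},
\]
and otherwise stays in place. This Metropolis rule is reversible with respect to
$f$. Hence each point has density $f$ at all times, however the three moves are
coupled.

Since $e^{-3/5}>1/2$, we have $p_k^\pm\in[1/6,1/3]$. Thus
$q_k=p_k^++p_k^-$ and $\pi_k=p_k^+/q_k$ both lie in $[1/3,2/3]$. Put
$q=(q_1+q_2+q_3-1)/2$. The four numbers $q,\ q_1-q,\ q_2-q,\ q_3-q$ are
nonnegative and sum to $1$. With probability $q_k-q$, move only point $k$, in the
positive direction with probability $\pi_k$. With probability $q$, move all three
points as follows. Lay arcs of lengths $\pi_1,\pi_2,\pi_3$ end to end around a
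circle of length $1$, pick a uniform point on the circle, and move $Z^k$ in the
positive direction exactly when arc $k$ contains that point. The total length is
between $1$ and $2$, so one or two of the moves are positive.

This coupling has the prescribed marginals, and it always changes
$Z^1+Z^2+Z^3$ by $v$ or $-v$. Let $\chi$ be the corresponding sign. As $f$ is
symmetric, $D$ is a sum of six random vectors that each have density $f$. So
$\E D=0$, and H\"older's inequality gives
\[
  \E e^{\langle\theta,D\rangle}\le\E_{Z\sim f}\,e^{6\langle\theta,Z\rangle}
  =\prod_l\frac1{1-900\theta_l^2}\le\exp\bigl(1200\|\theta\|_2^2\bigr).
\]
The last step uses $-\ln(1-u)\le4u/3$ for $0\le u\le1/4$.
\end{proof}

A move depends only on the coordinates in the support of $v$. Each coordinate can
therefore be sampled when it is first used, and $d$ need not be known in advance.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
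Each arriving agent passes through stages $k=K,K-1,\dots,1$, starting from
$x^K=x$. Every stage has its own independent copy of the procedure in
Lemma~\ref{lem:signs}, which it keeps throughout the input.

Stage $k$ receives a probability vector $x_i^k$ of multiples of $2^{-k}$. An even
number of its entries are odd multiples. Pair these options by a fixed rule. For
each pair $(o,o')$, submit the vector that has entry $(a_{ioj}-a_{io'j})/\eps$ for
each resource $j$, and entry $1$ in a new coordinate used by this pair alone. Its
$\ell_1$ norm is at most $3$. If the returned sign is $\chi$, add $\chi2^{-k}$ to
the entry of $o$ and subtract it from the entry of $o'$. The result $x_i^{k-1}$ is
a probability vector of multiples of $2^{-(k-1)}$. We output $X=x^0$.

Let $y_k=\sum_{(i,o)\in S}a_{ioj}x^k_{io}$, and let $\E_k$ denote expectation
conditioned on all random choices of the stages above $k$. This conditioning fixes
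the entire input of stage $k$, so Lemma~\ref{lem:signs} applies to it.

If $S$ is an interval, $y_{k-1}-y_k$ is $2^{-k}\eps$ times coordinate $j$ of a sum
of consecutive signed vectors. Hence
$\E_ke^{\lambda(y_{k-1}-y_k)}\le\exp(1200\cdot4^{-k}\eps^2\lambda^2)$.
Applying this for $k=1,\dots,K$ in turn proves~\eqref{eq:int}.

For general $S$, write $y_{k-1}-y_k=2^{-k}\sum_t\chi_tb_t$, where the pair
$t=(o,o')$ of agent $i$ has
$b_t=a_{ioj}\mathbf 1_S(i,o)-a_{io'j}\mathbf 1_S(i,o')$. We have $|b_t|\le\eps$.
Every paired option has $x_{io}^k\ge2^{-k}$, so $\sum_tb_t^2\le\eps2^ky_k$.
The private coordinate of pair $t$ records $\chi_t$. Applying the lemma to the
private coordinates gives $\E_ky_{k-1}=y_k$ and
\[
  \E_ke^{\mu y_{k-1}}\le\exp\bigl((\mu+1200\cdot2^{-k}\eps\mu^2)\,y_k\bigr)
  \qquad\text{for }|\mu|\le1/(30\eps).
\]
Set $\mu_0=\lambda$ and $\mu_k=\mu_{k-1}+1200\cdot2^{-k}\eps\mu_{k-1}^2$. By
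induction, $0\le\mu_k-\lambda\le(1-2^{-k})c\eps\lambda^2\le|\lambda|$, and in
particular $|\mu_k|\le2|\lambda|$. Therefore
$\E e^{\lambda y_0}\le e^{\mu_Ky_K}\le\exp((\lambda+c\eps\lambda^2)y_K)$, which
is~\eqref{eq:any}.
\end{proof}

\section{A Primal-Dual Algorithm with Smoothed Prices}\label{sec:alg}

We use the packing linear program and its dual:
\[
\begin{array}{rl@{\qquad\qquad}rl}
 \multicolumn{2}{c}{\textbf{Primal-LP}}&\multicolumn{2}{c}{\textbf{Dual-LP}}\\[3pt]
 \max&\sum_{i,o}w_{io}x_{io}&\min&\sum_j\beta_j+\sum_iz_i\\[3pt]
 &\sum_ox_{io}\le1\quad(\forall i)&&z_i+\sum_j\beta_ja_{ioj}\ge w_{io}\quad(\forall i,o)\\[3pt]
 &\sum_{i,o}a_{ioj}x_{io}\le1\quad(\forall j)&&\beta_j,z_i\ge0\\[3pt]
 &x_{io}\ge0
\end{array}
\]
To see that $\lp\ge\opt$, take any allocation and suppose resource $j$ keeps a
fraction $\varphi_{ij}$ of the load of agent $i$. Deleting each $j$ from that
agent's option with probability $1-\varphi_{ij}$ defines a feasible primal
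solution of the same value.

By enlarging $C$, we may assume that $\eps$ is below a sufficiently small absolute
constant. Put $\kappa=528c\eps$. The algorithm models the rounding error by the
following explicit random variable. It is used only to define deterministic
functions and is never sampled.

\begin{definition}
Let $\sigma$ be a uniform sign, and let $T-1$ be an independent exponential
variable of mean $1$. For $y,s\ge0$, put
\[
   Q(s)=\sqrt{\kappa T(\kappa T+2s)},\qquad U(y,s)=y+\sigma Q(s).
\]
With $F(u)=\min\{1,e^{u-1}\}$ and $p_0=\E F(U(0,0))$, define the smoothed
\emph{price} and \emph{value} by
\[
   p(y,s)=\E F(U(y,s))-p_0,\qquad v(y,s)=\E\min\{1,U(y,s)\}.
\]
\end{definition}

Set $\gamma=1-p_0-2\eps^2$. Since
$p_0\le e^{-1}\E\cosh(\kappa T)=e^{-1}+O(\kappa^2)$, we have
$\gamma\ge1-1/e-O(\eps^2)$. We will show that the algorithm is
$\gamma$-competitive.

For each resource $j$ and each \emph{level} $r>0$, the algorithm keeps three
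numbers $y,\ell,s$, all initially zero. Call a load \emph{high} at this level if
its rate is at least $r$, and \emph{low} otherwise. The number $y$ is the
fractional high load, $\ell$ records low load that has interrupted it, and $s$
controls the amount of smoothing. The price of resource $j$ is
\[
    \beta_j=\int_0^\infty p\bigl(y_j(r),s_j(r)\bigr)\,dr .
\]
Let $K=\lceil\log_2(1/\eps)\rceil$. When agent $i$ arrives, the algorithm does the
following.

\begin{enumerate}
\item Split the agent into $2^K$ equal \emph{pieces}. Assign each piece in turn to
an option $o$ that maximizes the \emph{gain} $\gamma w_{io}-\sum_j\beta_ja_{ioj}$.
After each assignment, update every level of every resource $j$, with
$\delta=2^{-K}a_{ioj}$:
\begin{itemize}
\item If the load is high, set $y\gets y+\delta$ and $s\gets\min\{s+\delta,\ell\}$.
\item If the load is low and $p(y,s)\ge2\kappa$, set $\ell\gets\ell+\delta$.
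\end{itemize}
\item Let $x_{io}$ be the fraction of the pieces assigned to $o$. Pass this vector
to the scheme of Theorem~\ref{thm:round} and select the option it returns.
\end{enumerate}

Ties are broken by a fixed rule, so the vectors $x_i$ are deterministic, as
Theorem~\ref{thm:round} requires. We always have $s\le\ell$ and $\delta\le\eps^2$.
The states are step functions of $r$ with breakpoints at the rates seen so far,
and the best sub-option of a listed option is found by deleting the resources with
$\gamma r_{ioj}<\beta_j$. Thus the number of arithmetic operations and evaluations
of $p$ is polynomial in the input size and $1/\eps$.

\subsection{Proof of Theorem~\ref{thm:main}}

We first compare the smoothed values with the linear program, and then show that
the rounded allocation earns them. Let
\[
   \psi(u)=\min\{1,u\}-F(u),\qquad \Psi(y,s)=\E\psi(U(y,s))=v(y,s)-p(y,s)-p_0 .
\]
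The corners at $u=1$ cancel: $\psi$ is differentiable, and its derivative $1-F$ is
$1$-Lipschitz.

\begin{lemma}\label{lem:step}
If $0\le\delta'\le\delta$, then $p(y+\delta,s+\delta')\ge p(y,s)$ and
\[
 \Psi(y+\delta,s+\delta')-\Psi(y,s)
   \ge\delta\bigl(1-p_0-p(y,s)\bigr)-\delta^2/2-2\kappa\delta'.
\]
\end{lemma}

\begin{proof}
We have $Q'(s)=\kappa T/Q(s)\in[0,1]$. Hence $U(y+\delta,s+\delta')\ge U(y,s)$ for
every $\sigma$ and $T$, and the first claim follows because $F$ is nondecreasing.

For the second claim, first increase $y$. As $\psi'$ is $1$-Lipschitz, $\Psi$ grows
by at least $\delta\,\E[1-F(U(y,s))]-\delta^2/2$. Then increase $s$. At any $y$,
\[
  \frac{\partial\Psi}{\partial s}
  =\tfrac12\E\bigl[(\psi'(y+Q)-\psi'(y-Q))\,Q'\bigr]
  \ge-\E[QQ']=-\kappa\,\E T=-2\kappa.\qedhere
\]
\end{proof}

It follows that the price at every level is nonnegative and never decreases. This
is the reason why $s$ follows $\ell$ gradually instead of being equal to it.

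\begin{lemma}\label{lem:dual}
At the end of the input,
\[
  \gamma\,\lp\le\sum_j\int_0^\infty
   \Bigl(v\bigl(y_j(r),s_j(r)\bigr)-v(0,0)-\eps^2y_j(r)\Bigr)\,dr .
\]
\end{lemma}

\begin{proof}
Let $z_i$ be the average gain of the pieces of agent $i$. It is nonnegative because
the empty option is available. Since prices never decrease, the final prices
satisfy $z_i+\sum_j\beta_ja_{ioj}\ge\gamma w_{io}$ for every $o$. Weak duality
gives $\gamma\,\lp\le\sum_iz_i+\sum_j\beta_j$.

Associate with each level the potential
\[
   \Theta=\Psi(y,s)-\Psi(0,0)-\eps^2y-2\kappa(\ell-s),
\]
which starts at zero. Consider a load $\delta$, and let $p$ be the price of the
level just before the update. If the load is high, Lemma~\ref{lem:step} and
$\delta\le\eps^2$ show that $\Theta$ changes by at least $\delta(\gamma-p)$; the
two terms $2\kappa\delta'$ cancel. If the load is low, $\Theta$ changes by
$-2\kappa\delta$ when $p\ge2\kappa$ and by zero otherwise. In both cases the change
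is at least $-\delta p$.

Integrating over levels, a load $\delta$ at rate $r_{ioj}$ changes
$\int\Theta_j(r)\,dr$ by at least $\delta(\gamma r_{ioj}-\beta_j)$. Summing over
resources, each piece raises the total potential by at least $2^{-K}$ times its
gain. Thus $\sum_iz_i\le\sum_j\int\Theta_j(r)\,dr$ at the end. Finally, $s\le\ell$
implies $\Theta+p(y,s)\le v(y,s)-v(0,0)-\eps^2y$.
\end{proof}

For the next two lemmas, fix a resource $j$ and a level $r$. Let $y$ and $s$ be
their final values, and write the rounded high load as $Y=Y_j(r)=y+\eta$.

\begin{lemma}\label{lem:tail}
The variable $2|\eta|$ is stochastically dominated by $Q(s)$.
\end{lemma}

\begin{proof}
We show that the set of high options differs from an interval by two sets of small
fractional load.

Let $i_1$ be the first agent after whose processing the price of the level is at
least $2\kappa$, or $n$ if there is none. Before agent $i_1$, the counters $\ell$
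and $s$ are zero. For small $\kappa$, the event $\kappa T\le0.1$ has probability
at least $0.9$, and $F'\ge e^{-1.1}$ on $[-0.1,0.6]$. Hence $p(u,0)\ge u/4$ for
$0\le u\le1/2$, and so $p(8\kappa,0)\ge2\kappa$. The high load of agents
$1,\dots,i_1$ is therefore at most $8\kappa+\eps$.

Next consider the last moment, between pieces, at which the counters $s$ and
$\ell$ were equal. If this is the end of the input, put $i_2=n$. Otherwise let
$i_2$ be the agent that owns the next piece. That piece increased $\ell$, so
$i_2\ge i_1$. Every later high load was added to $s$ in full, so the agents after
$i_2$ have high load at most $s$. Every low load after agent $i_1$ was added to
$\ell$, so agents $i_1+1,\dots,i_2$ have low load at most $s+\eps$.

Let $S_0$ be the interval of agents $i_1+1,\dots,i_2$. Let $S_1$ consist of the
high options outside it, and $S_2$ of the low options inside it. Then
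\[
  \eta=\eta(S_0)+\eta(S_1)-\eta(S_2),\qquad
  \eps+y(S_1)+y(S_2)\le11\kappa+2s .
\]
By H\"older's inequality and Theorem~\ref{thm:round},
\[
  \E e^{\lambda\eta}\le\exp\bigl(3c\eps\lambda^2(11\kappa+2s)\bigr)
  \qquad\text{for }|\lambda|\le1/(3c\eps).
\]
Fix $t\ge1$, put $Q_t=\sqrt{\kappa t(\kappa t+2s)}$, and take
$\lambda=\pm4t/Q_t$. This is permitted because $4t/Q_t\le4/\kappa$. Since
$Q_t^2\ge\kappa t(11\kappa+2s)/11$, Markov's inequality gives
\[
  \Pr[\,2|\eta|>Q_t\,]\le2\exp\bigl(-2t+528c\eps t/\kappa\bigr)
  =2e^{-t}\le e^{1-t}=\Pr[\,Q(s)>Q_t\,].
\]
As $Q(s)\ge Q_1$ always, this proves the domination.
\end{proof}

\begin{lemma}\label{lem:value}
$\E\min\{1,Y\}\ge v(y,s)-v(0,0)-\eps^2y$.
\end{lemma}

\begin{proof}
Suppose first that $y>1/2$. Let $g(u)=\min\{1,y+u\}$, and let $\eta'$ be an
independent copy of $\eta$. Since $g$ is concave and $\E\eta'=0$,
\[
   \E g(\eta)\ge\E g(\eta-\eta')\ge\tfrac12\E\bigl[g(2\eta)+g(-2\eta)\bigr].
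\]
The function $g(u)+g(-u)$ is nonincreasing in $|u|$. By Lemma~\ref{lem:tail}, the
right side is at least $\E g(\sigma Q(s))=v(y,s)$. Moreover,
$-v(0,0)=\frac12\E(\kappa T-1)^+=\frac\kappa2e^{1-1/\kappa}$, which is at most
$\eps^2/2\le\eps^2y$ for small $\eps$. This proves the claim when $y>1/2$.

Now suppose that $y\le1/2$. The function $v(0,s)=-\frac12\E(Q(s)-1)^+$ is
nonincreasing in $s$, so $v(y,s)\le v(0,s)+y\le v(0,0)+y$. Since $\E Y=y$, it is
enough to show that $\E(Y-1)^+\le\eps^2y$. Take $\lambda=1/(2c\eps)\ge1$. Then
$(Y-1)^+\le e^{-\lambda}(e^{\lambda Y}-1)$, and~\eqref{eq:any} gives
$\E e^{\lambda Y}\le e^{3\lambda y/2}$. By convexity in $y\in[0,1/2]$,
\[
  \E(Y-1)^+\le e^{-\lambda}\bigl(e^{3\lambda y/2}-1\bigr)
  \le2y\,e^{-\lambda/4}\le\eps^2y
\]
for small $\eps$.
\end{proof}

Integrate Lemma~\ref{lem:value} over levels and sum over resources. By
Lemma~\ref{lem:dual}, the expected value of the algorithm is at least
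$\gamma\,\lp$. This proves Theorem~\ref{thm:main}.

\section{A Matching Lower Bound}\label{sec:lower}

The loss comes from resources whose remaining capacity is not a multiple of the
size of the last agents. All rates in this section equal $1$, so the value of an
allocation is the total capacity it fills. By Yao's principle, it suffices to bound
the expected value of a deterministic algorithm on a random instance. Resources
start \emph{active} and are gradually \emph{retired}; no later option uses a
retired resource. Write $\|u\|$ for the distance from $u$ to the nearest integer.

Both instances end with a \emph{closing phase of size $b$}, where $2/b$ is an
integer. In each round of this phase, $2/b$ agents arrive, each able to place load
$b$ on any one active resource. Then two uniformly random active resources retire.
The rounds continue until no resource is active.

\begin{lemma}\label{lem:close}
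Suppose the closing phase starts with an even number $N'$ of active resources,
with remaining capacities $\rho_j\in[0,1]$. For $0<H\le N'$ and
$0\le\theta\le b/2$, the expected value gained in the phase is at most
\[
  \frac H{N'}\sum_j\bigl(\rho_j-\theta\|\rho_j/b\|\bigr)
  +\int_H^{N'}\Bigl(1-\frac Hu\Bigr)du+\frac{2\theta^2H}{b^2}+3 .
\]
\end{lemma}

\begin{proof}
When $t$ resources are active, put $h=H/t$. Let $\Phi$ be the value gained so far
in the phase plus $h\sum_{j\text{ active}}(\rho_j-\theta\|\rho_j/b\|)$. Each
summand is nonnegative, and the second term is taken to be zero when $t=0$.
Uniform retirement does not increase $\Phi$ in expectation.

Assigning an agent to a resource with $\rho\ge b$ changes $\Phi$ by $b(1-h)$. If
$\rho<b$, the change is $\rho(1-h)+\theta h\|\rho/b\|$, and
\[
   b(1-h)^+-\rho(1-h)\ge b\,|1-h|\,\|\rho/b\| .
\]
Every agent therefore changes $\Phi$ by at most
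$b(1-h)^++\frac12(\theta h-b|1-h|)^+$. The first terms sum to at most the stated
integral plus $2$. The second term is nonzero only when $|t-H|<\theta H/b$. In
that case $h\le2$, so the term is at most $\theta$. This happens in at most
$\theta H/b+1$ rounds of $2/b$ agents each, for a total of at most
$2\theta^2H/b^2+1$.
\end{proof}

In what follows there are $N$ resources and $H=N/e$. We use the identity
\begin{equation}\label{eq:base}
   H+\int_H^N(1-H/u)\,du=(1-1/e)N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $k=\lceil1/\eps\rceil$ and $b=2/(2k+1)\in[2\eps/5,\eps]$. The instance is a
closing phase of size $b$ on $N$ empty resources, with $N$ even. Splitting the
agents of each round equally between its two retiring resources shows that
$\lp=N$. Since $\|1/b\|=1/2$, Lemma~\ref{lem:close} with $\theta=b^2/8$ bounds the
expected value of the algorithm by $(1-1/e)N-b^2H/32+3$. Take $N$ large.
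\end{proof}

In part (b), an integral solution must fill every resource exactly. We add an
opening phase that leaves the algorithm with many partly filled resources, and only
then reveal the size of the remaining agents.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $M$ be a large integer, $d=M^6$ and $q=\lceil d/\eps\rceil$. Let
$N\ge2M^2d$ be a multiple of $20d$. The opening phase has $N/(10d)$ rounds, each of
the following form.
\begin{enumerate}
\item Choose $M^2$ disjoint \emph{blocks} of $d$ active resources uniformly at
random. Present $q$ agents, each with one option per block. The option places load
$1/(2q)$ on every resource of its block.
\item Choose $M$ of these blocks uniformly at random. Present $q$ more such agents,
with options for these $M$ blocks only.
\item Retire one of the $M$ blocks, chosen uniformly at random.
\end{enumerate}
Then choose $k$ uniformly from $\{\lceil1/\eps\rceil,\lceil1/\eps\rceil+1\}$, and
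run a closing phase of size $1/k$ on the remaining $0.9N$ resources. The instance is
$\eps$-small. Giving the agents of every round to the resources that retire in that
round fills each resource exactly, so $\opt=N$.

Put $\theta=\eps^2/2800$. Let $L_j\in[0,1]$ be the capacity of $j$ filled by the
algorithm, and let $f(L)=1-L-\frac\theta2L(1-L)$. When $t$ resources are active,
define
\[
   \Phi=(\text{value so far})+\frac Ht\sum_{j\text{ active}}f(L_j).
\]
Initially $\Phi=H$.

Consider an opening round, and condition on the state at its start. Let $u_j$ and
$u_j'$ be the amounts by which Steps 1 and 2 increase $L_j$. Both are at most
$1/2$. Put $\Delta_j=u_j+u_j'$ and $R=\sum_j\Delta_j\le d$. Then
\[
  f(L_j+\Delta_j)-f(L_j)
  =-\Delta_j-\tfrac\theta2\bigl(\Delta_j-\Delta_j^2-2L_j\Delta_j\bigr).
\]
We need three estimates.

First, the retiring block is uniform and independent of the starting state. Its
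removal therefore preserves the expected average of the old values $f(L_j)$. The
expected sum of $\Delta_j$ over that block is at most $d/M$.

Second, a block survives to Step 2 with probability $1/M$, independently of the
decisions in Step 1. Hence $\E\sum_j2u_ju_j'\le d/(2M)$, and so
$\E\sum_j\Delta_j^2\le\E R/2+d/(2M)$.

Third, $\sum_jL_j\Delta_j$ is at most $d$ times the largest block average of the
$L_j$. The average over all active resources is at most $0.1N/0.9N=1/9$, and each
block average has standard deviation at most $1/\sqrt d$. Thus
$\E\sum_jL_j\Delta_j\le d(1/9+M^2/\sqrt d)=d/9+d/M$.

Let $h=H/(t-d)$, which lies in $[1/e,1/2]$. The three estimates show that the
expected change of $\Phi$ in the round is at most
\[
  \Bigl(1-h-\frac{\theta h}4\Bigr)\E R+\frac{\theta hd}9+O\Bigl(\frac dM\Bigr)
  \le d(1-h)-\frac{\theta d}{20}+O\Bigl(\frac dM\Bigr).
\]
Here we used $R\le d$ and $5/(36e)>1/20$. Since
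$d(1-h)\le\int_{t-d}^t(1-H/u)\,du$, at the end of the opening phase
\[
  \E\Phi\le H+\int_{0.9N}^N(1-H/u)\,du-\frac{\theta N}{200}+O(N/M).
\]

For every $\rho\in[0,1]$ and every integer $l$, we have
$\|l\rho\|+\|(l+1)\rho\|\ge\|\rho\|\ge\rho(1-\rho)$. With $\rho_j=1-L_j$, the
expectation of $\rho_j-\theta\|k\rho_j\|$ over $k$ is therefore at most $f(L_j)$.
Apply Lemma~\ref{lem:close} with $b=1/k\ge\eps/3$ and use~\eqref{eq:base}. The
expected total value of the algorithm is at most
\[
  \Bigl(1-\frac1e-\frac\theta{200}+\frac{7\theta^2}{\eps^2}+O(1/M)\Bigr)N+3
  =\Bigl(1-\frac1e-\frac\theta{400}+O(1/M)\Bigr)N+3 .
\]
Taking $M$ large completes the proof.
\end{proof}

\section{Concluding Remarks}

For online packing with free disposal, indivisibility costs a deterministic
algorithm a term of order at least $\eps$ in its competitive ratio. We have shown
that it costs the best randomized algorithm a term of order exactly $\eps^2$.

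Several questions remain. (i) Theorem~\ref{thm:lower} does not apply to Display
Ads, where the loads divide the capacities. Is $1-1/e$ exactly achievable there,
either for unit capacities or for all capacities above some constant? (ii) For
AdWords, our lower bound is relative to $\lp$. Is $1-1/e$ exactly achievable
relative to $\opt$ when bids are below a constant fraction of the budgets, or does
the impossibility of~\cite{PZ} persist at every bid size? (iii) Can the constant in
Theorem~\ref{thm:main} be made small enough to improve on~\eqref{eq:det} for
moderate capacities?

\end{document}
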